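\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fq}{\mathfrak q}
\newcommand{\fo}{\mathfrak o}\newcommand{\fa}{\mathfrak a}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cH}{\mathcal H}\newcommand{\cD}{\mathcal D}\newcommand{\cS}{\mathcal S}
\newcommand{\sV}{{\tt V}}\newcommand{\sK}{{\tt K}}\newcommand{\sL}{{\tt L}}
\newcommand{\dd}{{\tt d}}\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\U}{U}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

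\newtheorem{mainthm}{Theorem}\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title{Endomorphisms of standard subspaces\\ in infinite dimensional Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be a smooth unitary representation of a Lie group $G$, and let $\sV$ be a standard subspace with modular group $U(\exp \R h)$. For finite dimensional groups that are $3$-graded by $\ad h$, Neeb proved that the semigroup $S_\sV=\{g\in G: U(g)\sV\subseteq\sV\}$ equals $\exp(C_+)G_\sV\exp(C_-)$. We determine $S_\sV$ for all Banach--Lie groups, with no condition on $h$, and for all $3$-graded locally convex Lie groups with an exponential function. In both cases the decomposition persists once $U(\exp C_+)$ is replaced by its strong closure. For Banach--Lie groups the closure can be omitted if and only if $\exp(C_+)G_\sV\exp(C_-)$ is a semigroup. This holds in finite dimensions, but fails for $\SL_2$ over the disc algebra. The main step is to show that the two modular generators of an inclusion satisfy the Dolan--Grady relations.
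\end{abstract}

\tableofcontents

\section{Introduction}

A closed real subspace $\sV$ of a complex Hilbert space $\cH$ is \emph{standard} if $\sV\cap i\sV=\{0\}$ and $\sV+i\sV$ is dense. It is encoded by its modular objects: a conjugation $J_\sV$ and a positive selfadjoint operator $\Delta_\sV$, with $J_\sV\Delta_\sV J_\sV=\Delta_\sV^{-1}$ and $\sV=\Fix(J_\sV\Delta_\sV^{1/2})$ (\cite{Lo08}). An inclusion $\sK\subseteq\sV$ of standard subspaces is \emph{half-sided modular} if $\Delta_\sV^{it}\sK\subseteq\sK$ for all $t$ in one of the half-lines $\pm[0,\infty)$. Such inclusions come from positive energy representations of the $ax+b$-group (\cite{Bo92,Wi93,AZ05}). We ask which inclusions larger groups can produce.

Throughout, $G$ is a Lie group modeled on a locally convex space, with a smooth exponential function. We fix a unitary representation $(U,\cH)$ of $G$ whose space $\cH^\infty$ of smooth vectors is dense and whose derived representation $\dd U$ is injective. In finite dimensions this just means that $U$ is continuous with discrete kernel. We also fix a standard subspace $\sV$ with a \emph{modular generator} $h\in\g$, which means that
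\[ \Delta_\sV^{-it/2\pi}=U(\exp th)\quad\text{for}\quad t\in\R. \]
We do not require $J_\sV$ to normalize $U(G)$. The objects of interest are
\[ S_\sV=\{g\in G: U(g)\sV\subseteq\sV\},\qquad G_\sV=\{g\in G:U(g)\sV=\sV\}. \]
Put $P(x)=-i\,\dd U(x)$, let $C=\{x\in\g:P(x)\ge0\}$ be the positive cone of $U$, and let $\g^j(h)=\ker(\ad h-j)$. Writing $\partial U(x)$ for the closure of $\dd U(x)$, we define
\begin{gather*}
\fh=\{x\in\g: J_\sV\partial U(x)J_\sV=\partial U(x)\},\qquad
\fq=\{x\in\g: J_\sV\partial U(x)J_\sV=-\partial U(x)\},\\
C_\pm=\pm C\cap\g^{\pm1}(h)\cap\fq .
\end{gather*}

Suppose that $\dim G<\infty$ and that $J_\sV$ implements an involution $\tau$ of $\g$. Neeb found the Lie wedge of $S_\sV$ in \cite{Ne21}. In \cite[Thm.~3.4]{Ne22} he proved that
\begin{equation}\label{eq:dec}
S_\sV=\exp(C_+)\,G_\sV\exp(C_-)
\end{equation}
if $\g$ is $3$-graded by $\ad h$ and $\tau=e^{\pi i\ad h}$. The cones that occur were studied by Oeh \cite{Oeh20}. Morinelli and Neeb \cite{MN23} derived the $3$-grading from a cyclicity condition, and \cite[\S5.2]{Ne25} surveys the subject. All of this work concerns finite dimensional groups. The proof of \eqref{eq:dec} uses Levi decompositions and maximal subsemigroups of hermitian groups. Pointing to the examples of Longo and Witten \cite{LW11}, Neeb remarks that these methods do not reach infinite dimensional groups. We treat such groups under either of the following hypotheses.
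\begin{itemize}
\item[(B)] $G$ is a Banach--Lie group, and $h$ is arbitrary.
\item[(E)] $\g=\g^{-1}(h)\oplus\g^0(h)\oplus\g^1(h)$, and $G$ is arbitrary.
\end{itemize}
Let $\Sigma_+$ be the closure of $U(\exp C_+)$ in $\U(\cH)$ for the strong operator topology, and let $\U(\cH)_\sV$ be the stabilizer of $\sV$.

\begin{mainthm}\label{thm:A}
Assume {\rm(B)} or {\rm(E)}. Then
\[ S_\sV=\{g\in G: U(g)\in\Sigma_+\,U(\exp C_-)\,\U(\cH)_\sV\}. \]
More precisely, for $g\in S_\sV$ we have $h-\Ad(g)h=a+m+b$ with $a\in C_+$, $m\in\g^0(h)$, $-b\in C_-$, and
\[ U(g)\sV=e^{iP_+}U(\exp(-b))\sV . \]
Here $P_+\geq0$ is selfadjoint, $e^{i\sigma P_+}\in\Sigma_+$ for $\sigma\ge0$, and
\begin{equation}\label{eq:Pplus}
\la\xi,P_+\xi\ra=\int_0^\infty e^{-s}\big\la\xi,P\big(\Ad(\exp \tfrac s2m)a\big)\xi\big\ra\,ds\quad\text{for}\quad\xi\in\cH^\infty .
\end{equation}
\end{mainthm}

Under (B) we obtain the same description for every standard subspace $\sK\subseteq\sV$ with a modular generator in $\g$. Every such inclusion is therefore composed of two half-sided modular inclusions (Corollary~\ref{cor:hsm}). The second theorem says when the closure is superfluous.

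\begin{mainthm}\label{thm:B}
\begin{itemize}
\item[\rm(i)] Assume {\rm(B)} or {\rm(E)}. If $\g$ is sequentially complete and the order intervals $C\cap(y-C)$, $y\in C$, are bounded, then \eqref{eq:dec} holds.
\item[\rm(ii)] Assume {\rm(B)}. Then the two sides of \eqref{eq:dec} agree in a neighborhood of $e$. They are equal if and only if $\exp(C_+)G_\sV\exp(C_-)$ is a subsemigroup of $G$.
\end{itemize}
\end{mainthm}

Part (i) applies to every finite dimensional group and every $h$, so it contains Neeb's theorem. Two examples mark the limits of these results. Formula \eqref{eq:dec} fails for a $3$-graded Banach--Lie group (Example~\ref{ex:disc}), so the closure in Theorem~\ref{thm:A} is necessary. Theorem~\ref{thm:A} itself fails for a Fr\'echet--Lie group satisfying neither (B) nor (E) (Example~\ref{ex:lw}).

The proofs revolve around the relations
\begin{equation}\label{eq:DG}
(\ad h)^3k=[h,k],\qquad(\ad k)^3h=[k,h]
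\end{equation}
between the modular generators $k$ and $h$ of an inclusion $\sK\subseteq\sV$. Up to normalization they are the relations of Dolan and Grady \cite{DG82}, which present the Onsager algebra. After the preparations of Section~\ref{sec:2}, we prove in Section~\ref{sec:3} that \eqref{eq:DG} is automatic in Banach--Lie groups. In Section~\ref{sec:4} we show that, in any Lie group, \eqref{eq:DG} forces the inclusion to factorize. Section~\ref{sec:5} contains the proofs of Theorems~\ref{thm:A} and~\ref{thm:B} and the examples. Section~\ref{sec:6} states two questions that we could not settle.

\subsection*{Notation}
\begin{itemize}
\item Scalar products are linear in the second argument. We put $\cS_\beta=\{z\in\C:0<\Im z<\beta\}$.
\item We extend $\dd U$ complex linearly to $\g_\C$. For $\xi\in\cH^\infty$, the map $x\mapsto\dd U(x)\xi$ is continuous. For $x\in\g$, the operator $\partial U(x)$ is the skew-adjoint generator of $U(\exp tx)$.
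\item The cone $C$ is closed, convex, pointed and $\Ad(G)$-invariant. We write $x\le y$ if $y-x\in C$.
\item If $y$ lies in a finite dimensional $\ad x$-invariant subspace, then $\Ad(\exp x)y=e^{\ad x}y$. If $[x,y]=0$, then $\exp(x+y)=\exp x\exp y$. We use both facts without comment.
\end{itemize}

\section{The modular generators of an inclusion}\label{sec:2}

In this section we attach an operator valued function on a strip to each inclusion, and we translate its boundary behavior into $\g$.

\subsection{The function $u_\sK$}

We use the following theorem in the form given in \cite[Thm.~2.3]{Ne21}; see also \cite{AZ05,Lo08}.

\begin{thm}[Araki--Zsid\'o]\label{thm:AZ}
A bounded operator $A$ satisfies $A\sV\subseteq\sV$ if and only if $\alpha^A(t)=\Delta_\sV^{-it/2\pi}A\Delta_\sV^{it/2\pi}$ extends to a strongly continuous function on $\overline{\cS_\pi}$, holomorphic on $\cS_\pi$, with $\alpha^A(\pi i)=J_\sV AJ_\sV$. In this case $\|\alpha^A(z)\|\le\|A\|$ and $\alpha^A(z+t)=\Delta_\sV^{-it/2\pi}\alpha^A(z)\Delta_\sV^{it/2\pi}$ for $t\in\R$.
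\end{thm}

For $y\in C_\pm$ and $A=U(\exp y)$, the extension is $\exp(e^{\pm z}\partial U(y))$. Hence
\begin{equation}\label{eq:easy}
\exp(C_+)G_\sV\exp(C_-)\subseteq S_\sV .
\end{equation}
The operators in $U(G_\sV)$ commute with $J_\sV$ and $\Delta_\sV$. Therefore $\Ad(G_\sV)$ fixes $h$ and preserves $C_\pm$.

Now let $\sK\subseteq\sV$ be standard. Apply Theorem~\ref{thm:AZ} to $\sV\oplus\sK$ and the operator $(\xi,\eta)\mapsto(\eta,0)$. It shows that
\[ u_\sK(t)=\Delta_\sV^{-it/2\pi}\Delta_\sK^{it/2\pi} \]
extends to a strongly continuous function on $\overline{\cS_\pi}$, holomorphic inside, with
\begin{equation}\label{eq:u}
\|u_\sK(z)\|\le1,\quad u_\sK(t+\pi i)=J_\sV u_\sK(t)J_\sK,\quad u_\sK(z+t)=\Delta_\sV^{-it/2\pi}u_\sK(z)\Delta_\sK^{it/2\pi}
\end{equation}
for $t\in\R$. This extension goes back to Borchers (see \cite{Bo00}).

\begin{lem}\label{lem:rigid}
If $\sK_1,\sK_2\subseteq\sV$ are standard and their modular groups commute, then $\sK_1=\sK_2$.
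\end{lem}

\begin{proof}
Write $\Delta_{\sK_1}^{-it/2\pi}\Delta_{\sK_2}^{it/2\pi}=e^{itM}$ with $M$ selfadjoint. Then $u_{\sK_2}(t)=u_{\sK_1}(t)e^{itM}$. If $\xi$ has bounded spectral support for $M$, continuation to $\pi i$ gives $J_\sV J_{\sK_2}\xi=J_\sV J_{\sK_1}e^{-\pi M}\xi$. So $e^{-\pi M}$ is isometric on these vectors, and $M=0$. Thus the modular operators agree, and so do the conjugations.
\end{proof}

\subsection{The difference of the generators}

Let $J$ be a conjugation, $y\in\g$ and $\varepsilon=\pm1$. Since $\dd U(y)$ is essentially skew-adjoint, the relation $J\partial U(y)J=\varepsilon\,\partial U(y)$ is equivalent to
\begin{equation}\label{eq:J}
-\la\dd U(y)\eta,J\xi\ra=\varepsilon\la\eta,J\dd U(y)\xi\ra\quad\text{for all}\quad\xi,\eta\in\cH^\infty .
\end{equation}
In particular, $\fh$ and $\fq$ are closed subspaces of $\g$.

The positivity statement in the next proposition corresponds to the Monotonicity Theorem of \cite{Ne22}.

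\begin{prop}\label{prop:laurent}
Let $\sK\subseteq\sV$ be standard with modular generator $k\in\g$, and put $x=h-k$. Assume that {\rm(B)} holds, or that $x$ lies in a finite dimensional $\ad k$-invariant subspace. Then $x$ is a finite sum $\sum_{j\in\Z}x_j$ with $x_j\in\g^j(k)$. Moreover,
\[ x(t):=\sum_je^{jt}x_j\in C\quad\text{for }t\in\R,\qquad J_\sK\partial U(x_j)J_\sK=(-1)^j\partial U(x_j). \]
\end{prop}

\begin{proof}
In both cases $x(z):=e^{z\ad k}x$ is an entire function of exponential type with values in a Banach space. Put $u=u_\sK$ and $\beta(t)=\exp(th)\exp(-tk)$. Then $u(t)=U(\beta(t))$, and the left logarithmic derivative of $\beta$ is $x(t)$. For $\xi\in\cH^\infty$ and $s\in\R$ we therefore have
\[ u(z+s)\xi-u(z)\xi=\int_0^su(z+r)\,\dd U(x(z+r))\xi\,dr \]
for real $z$, and then for $z\in\overline{\cS_\pi}$ by analytic continuation. So $u(\cdot)\xi$ is $C^1$ on the closed strip, and
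\begin{equation}\label{eq:ode}
u'(z)\xi=u(z)\,\dd U(x(z))\xi .
\end{equation}
As $u(t)$ is unitary and $\|u(t+i\theta)\|\le1$, we obtain
\[ 0\ge\partial_\theta\|u(t+i\theta)\xi\|^2\big|_{\theta=0}=-2\la\xi,P(x(t))\xi\ra, \]
so that $x(t)\in C$. As $u(t+\pi i)$ is also unitary,
\[ 0=\partial_t\|u(t+\pi i)\xi\|^2=-2\la\xi,P(\Im x(t+\pi i))\xi\ra . \]
Thus $x(z)$ is real on $\R$ and on $\R+\pi i$. By reflection it is $2\pi i$-periodic. Being of exponential type, it is a finite sum $\sum_je^{jz}x_j$. The $x_j$ are real, and $x'=[k,x]$ gives $x_j\in\g^j(k)$.

By \eqref{eq:u}, we have $J_\sK u(t+\pi i)^{-1}u(t+s+\pi i)\xi=u(t)^{-1}u(t+s)J_\sK\xi$. Pair this with $\eta\in\cH^\infty$ and differentiate at $s=0$. The result is
\[ \la\eta,J_\sK\dd U(x(t+\pi i))\xi\ra=-\la\dd U(x(t))\eta,J_\sK\xi\ra . \]
Comparing the coefficients of $e^{jt}$ yields \eqref{eq:J} for $x_j$ with $\varepsilon=(-1)^j$.
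\end{proof}

\begin{rem}\label{rem:dual}
The symplectic complement $\sV'$ has the modular objects $(\Delta_\sV^{-1},J_\sV)$, and $\sK\subseteq\sV$ implies $\sV'\subseteq\sK'$. Passing to this dual inclusion replaces $(h,k)$ by $(-k,-h)$ and leaves $x$ unchanged. Every statement about $x$ relative to $(k,J_\sK)$ thus has a counterpart relative to $(-h,J_\sV)$.
\end{rem}

\section{The Dolan--Grady relations in Banach--Lie groups}\label{sec:3}

In this section $G$ is a Banach--Lie group. Our aim is the following result.

\begin{thm}[Degree Theorem]\label{thm:degree}
If $\sK\subseteq\sV$ is standard with modular generator $k\in\g$, then $h$ and $k$ satisfy \eqref{eq:DG}.
\end{thm}

We shall see that $u_\sK$ is exponentially small on vectors of high energy. A component $x_j$ with $|j|\geq2$ would then make $u_\sK$ decay faster than a bounded holomorphic function can.

\subsection{Analytic vectors attached to a positive element}

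Fix $c\in C$ and let $N=-i\partial U(c)\ge0$. For $y\in\g$ put
\[ |y|_c=\inf\{r>0:-rc\le y\le rc\},\qquad\g_c=\{y\in\g:|y|_c<\infty\},\qquad\|y\|_c=\|y\|+|y|_c . \]
Since $C$ is closed, $(\g_c,\|\cdot\|_c)$ is a Banach space. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\la\eta,P(y)\xi\ra|\le|y|_c\,\|N^{1/2}\eta\|\,\|N^{1/2}\xi\|\quad\text{for}\quad y\in\g_c,\ \xi,\eta\in\cH^\infty .
\end{equation}

\begin{lem}\label{lem:face}
$\g_c$ is a Banach--Lie algebra.
\end{lem}

\begin{proof}
Let $y\in\g_c$ and $\xi\in\cH^\infty$. The function $t\mapsto\la\xi,P(e^{t\ad c}y)\xi\ra$ is entire of exponential type at most $\|\ad c\|$. On $\R$ it is bounded by $|y|_c\la\xi,P(c)\xi\ra$. Bernstein's inequality therefore gives
\begin{equation}\label{eq:bern}
|[c,y]|_c\le\|\ad c\|\,|y|_c .
\end{equation}
If $\|v\|_c\le\frac12$, then $\frac12c\le c+v\le\frac32c$. So \eqref{eq:bern}, applied to $c+v$, implies $|[c+v,y]|_c\le3\|\ad(c+v)\|\,|y|_c$. Subtracting, we find $|[v,y]|_c\le\mathrm{const}\cdot|y|_c$, uniformly for $\|v\|_c\le\frac12$.
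\end{proof}

The element $c$ is interior to $C\cap\g_c$. The next lemma is thus related to the results on semibounded representations in \cite{MeN11,Ze15}. We prove it directly, using spectral subspaces in the manner of Arveson \cite{Ar74}. Let $\cH_r$ be the spectral subspace of $N$ for $[0,r]$, let $\cD=\bigcup_r\cH_r$, and fix $\rho>\|\ad c\|$.

\begin{lem}\label{lem:analytic}
\begin{itemize}
\item[\rm(i)] For $y\in\g_c$, the operator $\partial U(y)$ is defined on $\cH_r$ and maps it into $\cH_{r+\rho}$, with norm at most $|y|_c(r+\rho)$.
\item[\rm(ii)] There is a ball $B$ around $0$ in $(\g_c)_\C$ such that, for every $\xi\in\cD$, the map $y\mapsto U(\exp y)\xi$ extends from $B\cap\g_c$ to a bounded holomorphic map $y\mapsto\widehat U(y)\xi$ on $B$. It satisfies $\widehat U(-i\sigma c)\xi=e^{\sigma N}\xi$ for small $\sigma$, and
\begin{equation}\label{eq:diss}
\|\widehat U(y)\xi\|\le\|\xi\|\quad\text{if}\quad\Im y\in C .
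\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
(i) The space $\cH^\infty$ is a core for $N^{1/2}$. By \eqref{eq:CS}, the form $\la\eta,P(y)\xi\ra$ extends to a form $q_y$ on the domain of $N^{1/2}$, with the same bound. Consider the bounded function
\[ \phi(t)=q_y(e^{-itN}\eta,e^{-itN}\xi). \]
For smooth $\xi,\eta$ it equals $\la\eta,P(e^{t\ad c}y)\xi\ra$, which is of exponential type at most $\rho$. Its spectrum, meaning the support of its Fourier transform, then lies in $[-\rho,\rho]$. By uniform approximation the same holds for all $\xi,\eta$ in the domain of $N^{1/2}$.

Now let $\xi\in\cH_r$, and let $\eta$ have spectral support in a compact interval $I\subseteq(r+\rho,\infty)$. Then the spectrum of $\phi$ also lies in $I-[0,r]\subseteq(\rho,\infty)$, so $\phi=0$. Hence $q_y(\eta,\xi)$ depends only on the projection of $\eta$ to $\cH_{r+\rho}$. Consequently $q_y(\eta,\xi)=\la\eta,\xi'\ra$ for some $\xi'\in\cH_{r+\rho}$ with $\|\xi'\|\le|y|_c(r+\rho)\|\xi\|$. Taking $\eta$ smooth shows that $P(y)^*\xi=\xi'$, and $P(y)^*=-i\partial U(y)$.

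(ii) The operator $\pi(y)=\partial U(y)|_\cD$ depends linearly on $y$, because $q_y$ does. Extend $\pi$ complex linearly, and use the norm $\|\Re y\|_c+\|\Im y\|_c$ on $(\g_c)_\C$. For $\xi\in\cH_r$, part (i) gives
\[ \|\pi(y)^n\xi\|\le\|y\|_c^n\,(r+\rho)(r+2\rho)\cdots(r+n\rho)\,\|\xi\| . \]
So $\widehat U(y)\xi:=\sum_n\pi(y)^n\xi/n!$ converges uniformly on the ball $B$ of radius $1/(2\rho)$. For real $y$, the vector $\xi$ is analytic for $\partial U(y)$, and the sum is $U(\exp y)\xi$. Also $\pi(-i\sigma c)=\sigma N$ on $\cD$. If $\Im y\in C$, then $\Re\la\eta,\pi(y)\eta\ra\le0$ for $\eta\in\cD$. Applying this to the partial sums shows that $\frac d{ds}\|\widehat U(sy)\xi\|^2\le0$ on $[0,1]$.
\end{proof}

\subsection{A smoothing estimate}

We keep the notation of Proposition~\ref{prop:laurent} and write $u=u_\sK$. The next proof is a variant of Stein's interpolation with analytic families \cite{St56}.

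\begin{prop}\label{prop:smooth}
There exist $c\in C$ and $\theta\in(0,\frac12)$ such that all $x_j$ lie in $\g_c$ and, with $N=-i\partial U(c)$ and $z_0=(1+\theta)i$,
\[ \|u(z_0)\eta\|\le\|e^{-\theta N/2}\eta\|\quad\text{for}\quad\eta\in\cH . \]
\end{prop}

\begin{proof}
{\bf Step 1: The element $c$.} Choose a non-zero smooth function $\chi\colon\R\to[0,1]$ with support in $[-1,1]$. Let $F_j$ be the bounded continuous function on $\overline{\cS_2}$, holomorphic inside, with
\[ \Re F_j(t)=\chi(t)e^{jt},\qquad\Re F_j(t+2i)=0,\qquad F_j(i)\in\R . \]
After a conformal map to a half-plane, $F_j$ is, up to a constant, the Cauchy integral of a test function. Put $F=\sum_jF_jx_j$ and
\[ c:=F(i)=\int\chi(t)\,x(t)\,\omega(t)\,dt\in C, \]
where $\omega>0$ is the density of the harmonic measure of $\cS_2$ at $i$.

For $\xi\in\cH^\infty$, the non-negative function $\phi(t)=\la\xi,P(x(t))\xi\ra$ lies in a fixed finite dimensional space of exponential sums. On that space $\int\chi|\phi|\omega$ is a norm. Hence $|\la\xi,P(x_j)\xi\ra|\le R\la\xi,P(c)\xi\ra$ with $R$ independent of $\xi$. This means that $x_j\in\g_c$.

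{\bf Step 2: A local formula for $u$.} For $|t|\le1$ consider the initial value problem
\[ \partial_sy=\frac{\ad y}{1-e^{-\ad y}}\,e^{-\ad v}x(t+s),\qquad y|_{s=0}=v, \]
in the complex Banach--Lie algebra $(\g_c)_\C$. For small $(s,v)$, uniformly in $t$, it has a solution $y(t,s,v)\in B$ that is holomorphic in $(s,v)$. It satisfies
\begin{equation}\label{eq:first}
y(t,s,v)=v+s\,x(t)+O\big(|s|(|s|+\|v\|_c)\big)\quad\text{in }(\g_c)_\C .
\end{equation}
For real $s$ and $v$, the curves $\exp y(t,s,v)$ and $\beta(t)^{-1}\beta(t+s)\exp v$ have the same initial value and the same left logarithmic derivative in $s$. So they coincide. For $\xi\in\cD$ we obtain
\begin{equation}\label{eq:local}
u(t+s)\widehat U(v)\xi=u(t)\widehat U(y(t,s,v))\xi .
\end{equation}
By analytic continuation, first in $v$ and then in $s$, this holds for all small complex $v$ and $s$ with $\Im s\ge0$.

{\bf Step 3: The maximum principle.} Put $w(z)=i(\frac12c-F(z))$. For $\xi\in\cD$ and small $\theta>0$, the function
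\[ \Phi(z)=u(z+i\theta)\,\widehat U(\theta w(z))\xi \]
is bounded and continuous on $\overline{\cS_2}$, and holomorphic inside. At boundary points outside $[-1,1]$ we have $\Im w=\frac12c$, so \eqref{eq:diss} gives $\|\Phi\|\le\|\xi\|$ there. For $t\in[-1,1]$, formula \eqref{eq:first} gives
\[ \Im y(t,i\theta,\theta w(t))=\tfrac\theta2c+\theta(1-\chi(t))x(t)+O(\theta^2). \]
The error is measured in a norm that dominates $|\cdot|_c$. So this element lies in $C$ once $\theta$ is small enough, independently of $t$ and $\xi$. By \eqref{eq:local} and \eqref{eq:diss}, we again have $\|\Phi(t)\|\le\|\xi\|$.

It follows that $\|\Phi(i)\|\le\|\xi\|$. Since $w(i)=-\frac i2c$, this reads $\|u(z_0)e^{\theta N/2}\xi\|\le\|\xi\|$. Finally, $e^{\theta N/2}\cD=\cD$ is dense.
\end{proof}

\subsection{Proof of the Degree Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Suppose that $x_j\ne0$ for some $|j|\ge2$. Put $Y=-i\partial U(x_j)$ and $L=2(1+\rho)|x_j|_c$. Write $\cH(r)$ for the spectral subspace of $|Y|$ for $[r,\infty)$.

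By Lemma~\ref{lem:analytic}(i), we have $\|Y^n\xi\|\le(Ln/2)^n\|\xi\|$ for $\xi\in\cH_n$ and integers $n\ge1$. So the product of the projections onto $\cH(Ln)$ and $\cH_n$ has norm at most $2^{-n}$. With Proposition~\ref{prop:smooth} we get
\[ \|u(z_0)\eta\|\le(2^{-n}+e^{-\theta n/2})\|\eta\|\quad\text{for}\quad\eta\in\cH(Ln). \]
As $Y\ne0$, there is a unit vector $\xi\in\cH(\delta)$ for some $\delta>0$. From $[k,x_j]=jx_j$ we get $U(\exp(-tk))\xi\in\cH(\delta e^{jt})$. By \eqref{eq:u}, there are constants $M,\varepsilon>0$ such that
\[ \|u(z_0+t)\xi\|=\|u(z_0)U(\exp(-tk))\xi\|\le M\exp(-\varepsilon e^{2|t|})\quad\text{whenever}\quad jt\ge0 . \]

Consider $\phi(z)=\la u(\pi i)\xi,u(z_0+z)\xi\ra$ on the closed strip of width $d=\pi-1-\theta>\pi/2$. It is bounded, continuous, and holomorphic inside. It is non-zero because $\phi(id)=1$. By Jensen's inequality for the strip,
\[ \int_\R\log|\phi(t)|\,e^{-\pi|t|/d}\,dt>-\infty . \]
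Since $\pi/d<2$, this contradicts the decay estimate.

Thus $x=x_{-1}+x_0+x_1$, and $(\ad k)^3h=(\ad k)^3x=[k,x]=[k,h]$. The other relation follows from Remark~\ref{rem:dual}.
\end{proof}

\section{The Onsager algebra of an inclusion}\label{sec:4}

We return to an arbitrary Lie group $G$. In this section $\sK\subseteq\sV$ is standard with modular generator $k$, and we assume \eqref{eq:DG}. Then Proposition~\ref{prop:laurent} applies to this inclusion and to its dual. The element $x=h-k\in C$ has two decompositions,
\[ x=a+m+b=a'+m'+b', \]
into eigenvectors for the eigenvalues $1,0,-1$ of $\ad h$ and of $\ad k$, respectively.

If $v\in C$ has such a decomposition for $\ad h$, then its outer components are the limits $\lim_{t\to\infty}e^{-t}\Ad(\exp(\pm th))v$. They therefore lie in $C$, and likewise for $\ad k$. Together with Proposition~\ref{prop:laurent} this gives
\begin{equation}\label{eq:comp}
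a\in C_+,\qquad -b\in C_-,\qquad m\in\fh,\qquad a',b'\in C .
\end{equation}

\begin{thm}[Factorization Theorem]\label{thm:fact}
There are elements $y_n\in C_+$ and a selfadjoint operator $P_+\ge0$ such that $U(\exp\sigma y_n)\to e^{i\sigma P_+}$ strongly for all $\sigma\in\R$, and
\[ \sK=e^{iP_+}U(\exp(-b))\sV . \]
The domain of $P_+$ contains $\cH^\infty$, and \eqref{eq:Pplus} holds.
\end{thm}

\subsection{A matrix model}

In $\fsl_2(\R[\lambda])$ consider the elements
\[ \mathbf h=\pmat{\frac12&0\\0&-\frac12},\qquad\mathbf k=\pmat{\frac12+\lambda&-(1+\lambda)\\ \lambda&-\frac12-\lambda}=\gamma\mathbf h\gamma^{-1},\qquad\gamma=\pmat{1+\lambda&1\\ \lambda&1}. \]
Decomposing $\mathbf k$ under $\ad\mathbf h$, one sees that they generate the Lie algebra
\[ \fo=\left\{\pmat{d&(1+\lambda)f\\-\lambda p&-d}:d,f,p\in\R[\lambda]\right\}. \]

\begin{lem}\label{lem:ons}
There is a homomorphism $\iota\colon\fo\to\g$ with $\iota(\mathbf h)=h$ and $\iota(\mathbf k)=k$.
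\end{lem}

\begin{proof}
We use a theorem of Davies and Roan (\cite{Da91}; see \cite[\S2]{DR00}). It concerns the complex Lie algebra with generators $A_0,A_1$ and relations
\[ (\ad A_0)^3A_1=16[A_0,A_1],\qquad(\ad A_1)^3A_0=16[A_1,A_0]. \]
The theorem says that $A_j\mapsto2(\zeta^jE_{12}+\zeta^{-j}E_{21})$ embeds this algebra into $\fsl_2(\C[\zeta,\zeta^{-1}])$.

The elements $4h$ and $4k$ satisfy these relations. So a Lie polynomial vanishes at $(h,k)$ if it vanishes at the pair
\[ \tfrac12(E_{12}+E_{21}),\qquad\tfrac12(\zeta E_{12}+\zeta^{-1}E_{21}) \]
for every $\zeta>1$. Put $\lambda=(\zeta+\zeta^{-1}-2)/4>0$ and conjugate the first matrix into $\mathbf h$. The second then has determinant $-\frac14$ and diagonal entries $\pm(\frac12+\lambda)$. A further diagonal conjugation turns it into $\mathbf k(\lambda)$. Hence every Lie polynomial vanishing at $(\mathbf h,\mathbf k)$ vanishes at $(h,k)$.
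\end{proof}

For $d,f\in\R[\lambda]$ we put
\[ a_f=\iota((1+\lambda)fE_{12}),\qquad b_f=\iota(-\lambda fE_{21}),\qquad h_d=\iota(\diag(d,-d)). \]
Then $a=a_1$, $b=b_1$ and $m=-h_\lambda$. Each of the three families is commutative, and
\begin{equation}\label{eq:br}
[h_d,a_f]=2a_{df},\qquad[h_d,b_f]=-2b_{df},\qquad[a_f,b_p]=-h_{\lambda(1+\lambda)fp}.
\end{equation}

\subsection{Positivity and spectral measures}

Put $a(s)=\Ad(\exp\frac s2m)a$ and $b(s)=\Ad(\exp(-\frac s2m))b$. By \eqref{eq:br},
\begin{equation}\label{eq:der}
a^{(j)}(s)=(-1)^j\Ad(\exp\tfrac s2m)\,a_{\lambda^j},
\end{equation}
and similarly for $b(s)$.

\begin{lem}\label{lem:meas}
\begin{itemize}
\item[\rm(i)] For $\xi\in\cH^\infty$ there is a positive measure $\mu_\xi$ on $[0,\infty)$ such that, for $s\in\R$ and $f\in\R[\lambda]$,
\[ \la\xi,P(a(s))\xi\ra=\int e^{-s\lambda}\,d\mu_\xi(\lambda),\qquad\la\xi,P(a_f)\xi\ra=\int f\,d\mu_\xi . \]
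\item[\rm(ii)] If $f\ge0$ on $[0,\infty)$, then $a_f\in C_+$.
\item[\rm(iii)] If $|f(\lambda)|\le\varepsilon e^{r\lambda}$ on $[0,\infty)$, then, for $\xi\in\cH^\infty$,
\[ \|P(a_f)\xi\|\le\varepsilon\|P(a(-r))\xi\|,\qquad\|P(b_f)\xi\|\le\varepsilon\|P(b(-r))\xi\| . \]
\end{itemize}
\end{lem}

\begin{proof}
(i) The map
\[ \nu(p,q)=\pmat{-pq&p^2\\-q^2&pq} \]
intertwines the action of $\SL_2$ on column vectors with conjugation. So $\nu(1+\lambda,\lambda)$ and $\nu(1,1)$ are eigenvectors of $\ad\mathbf k$ for the eigenvalues $1$ and $-1$. Since
$[\mathbf k,\mathbf h]=\nu(1+\lambda,\lambda)-\lambda(1+\lambda)\nu(1,1)$, we find
\[ a'=\iota\big(\nu(1+\lambda,\lambda)\big),\qquad b'=\iota\big(\lambda(1+\lambda)\nu(1,1)\big). \]
For $p=1+(1+\lambda)f$, the cone $C$ therefore contains
\[ \Ad(\exp a_f)b'=\iota\big(\lambda(1+\lambda)\nu(p,1)\big),\qquad\Ad(\exp(-b_f))a'=\iota\big(\nu(1+\lambda,\lambda p)\big). \]
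The component of the first element in $\g^1(h)$ is $a_{\lambda p^2}$. The component of the second in $\g^{-1}(h)$ is $b_{\lambda p^2}$. Both lie in $C$. Choosing $f$ with $p=(-\lambda)^j$, we see that $a_{\lambda^{2j+1}},b_{\lambda^{2j+1}}\in C$ for all $j\ge0$.

By \eqref{eq:der}, the non-negative function $\phi(s)=\la\xi,P(a(s))\xi\ra$ has non-positive odd derivatives on $\R$. Its even derivatives are thus non-increasing. If one of them took a negative value, then $\phi(s)$ would tend to $-\infty$ as $s\to\infty$. So $\phi$ is completely monotone on $\R$. Bernstein's theorem provides $\mu_\xi$, and differentiation at $0$ gives the second formula. The same argument applies to $b(s)$.

(ii) By (i) we have $a_f\in C\cap\g^1(h)$. Since $a\in\fq$ and $m\in\fh$, the curve $a(s)$ lies in the closed subspace $\fq$. So do its derivatives, and hence $a_f\in\fq$.

(iii) By (i) and polarization, $s\mapsto\la\eta,P(a(s))\xi\ra$ is real analytic for all smooth $\xi,\eta$. Hence so is $s\mapsto\la\eta,\dd U([a_f,a(s)])\xi\ra$. All derivatives of this function vanish at $0$, and therefore $[a_f,a(s)]=0$.

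By (i), the commuting elements $v_\pm=\varepsilon a(-r)\pm a_f$ lie in $C$. The closures of $P(v_\pm)$ are thus positive selfadjoint operators with commuting spectral measures. Consequently
\[ 0\le\Re\la P(v_+)\xi,P(v_-)\xi\ra=\varepsilon^2\|P(a(-r))\xi\|^2-\|P(a_f)\xi\|^2 . \]
The proof for $b_f$ is the same.
\end{proof}

\subsection{Proof of the Factorization Theorem}

The identity $\gamma=\exp(E_{12})\exp(\lambda E_{21})$ would give the factorization if $E_{12}$ belonged to $\fo$. It does not, since it corresponds to $a_f$ with $f=(1+\lambda)^{-1}$. We therefore approximate this function on $[0,\infty)$.

\begin{proof}[Proof of Theorem~\ref{thm:fact}]
Call a sequence $(p_n)$ of functions on $[0,\infty)$ \emph{tame} if $\sup_\lambda e^{-r\lambda}|p_n(\lambda)|$ is bounded in $n$ for some $r$. Call it \emph{null} if this supremum tends to $0$ for some $r$.

{\bf Step 1: The operator $P_+$.} The space $\R[\lambda]e^{-\lambda}$ is dense in $C_0([0,\infty))$, because any measure annihilating it has zero Laplace transform. Approximating $(1+\lambda)^{-1/2}$ and squaring, we get a tame sequence of polynomials $f_n\ge0$ for which $f_n-(1+\lambda)^{-1}$ is null. Then $\varepsilon_n=1-(1+\lambda)f_n$ is null too. Put $y_n=a_{f_n}\in C_+$.

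By Lemma~\ref{lem:meas}(iii), $P(y_n)\xi$ converges for each $\xi\in\cH^\infty$. As the $y_n$ commute,
\[ \|U(\exp\sigma y_n)\xi-U(\exp\sigma y_l)\xi\|\le|\sigma|\,\|P(y_n-y_l)\xi\| . \]
So $U(\exp\sigma y_n)$ converges strongly, locally uniformly in $\sigma$, to a unitary group $e^{i\sigma P_+}$ with $P_+\ge0$. Passing to the limit in
\[ U(\exp\sigma y_n)\xi-\xi=i\int_0^\sigma U(\exp ry_n)P(y_n)\xi\,dr \]
shows that $P_+\xi=\lim_nP(y_n)\xi$. Hence
\begin{equation}\label{eq:Pmu}
\la\xi,P_+\xi\ra=\int\frac{d\mu_\xi(\lambda)}{1+\lambda}\quad\text{for}\quad\xi\in\cH^\infty,
\end{equation}
which is \eqref{eq:Pplus}.

Put $\sK_0=e^{iP_+}U(\exp(-b))\sV$. It is standard, and \eqref{eq:easy} gives $\sK_0\subseteq\sV$. By Lemma~\ref{lem:rigid}, it remains to show that the modular groups of $\sK$ and $\sK_0$ commute.

{\bf Step 2: Approximate commutation in $\g$.} Put $k_n=\Ad(\exp y_n\exp(-b))h$. Then
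\begin{equation}\label{eq:conv}
U(\exp tk_n)\to\Delta_{\sK_0}^{-it/2\pi}\quad\text{strongly}.
\end{equation}
From \eqref{eq:br} we compute
\[ k_n=h+h_{\lambda(1+\lambda)f_n}-a_{f_n+\lambda(1+\lambda)f_n^2}-b,\qquad k_n-k=a_{\varepsilon_n(1+\lambda f_n)}-h_{\lambda\varepsilon_n}. \]
Let $\mathcal N$ be the space of sequences $a_{p_n}+[a_{q_n},b]+b_{r_n}$ in $\g$, where $(p_n),(q_n),(r_n)$ are null sequences of polynomials. We have $[a_q,b]=\frac12(\Ad(\exp(-b))-\Ad(\exp b))a_q$. So Lemma~\ref{lem:meas}(iii) implies
\begin{equation}\label{eq:null}
\dd U(v_n)\xi\to0\quad\text{for}\quad(v_n)\in\mathcal N,\ \xi\in\cH^\infty .
\end{equation}
By \eqref{eq:br} and the tameness of $(f_n)$, the space $\mathcal N$ is stable under $(v_n)\mapsto([k,v_n])$ and under $(v_n)\mapsto([k_n,v_n])$. As $[k,h_d]=2a_d-2b_d$, it contains the sequence $[k,k_n]=[k,k_n-k]$.

Let $v$ be $k$ or $k_n$. It is the image of a matrix conjugate to $\mathbf h$ under $\SL_2(\R[\lambda])$. On $\iota(\fo)$ we thus have $(\ad v)^3=\ad v$, and
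\begin{equation}\label{eq:euler}
\Ad(\exp sv)=1+\sinh(s)\ad v+(\cosh(s)-1)(\ad v)^2 .
\end{equation}
For fixed $s$, the sequence $\delta_n=\Ad(\exp sk)k_n-k_n$ therefore lies in $\mathcal N$.

{\bf Step 3: Passage to the limit.} For $\xi\in\cH^\infty$ and $t\ge0$, Duhamel's formula gives
\[ \|U(\exp t(k_n+\delta_n))\xi-U(\exp tk_n)\xi\|\le\int_0^t\|\dd U(\Ad(\exp(-rk_n))\delta_n)\xi\|\,dr . \]
By \eqref{eq:euler} and \eqref{eq:null}, the right hand side tends to $0$. On the other hand,
\[ U(\exp t(k_n+\delta_n))=U(\exp sk)\,U(\exp tk_n)\,U(\exp(-sk)). \]
Now \eqref{eq:conv} shows that $U(\exp sk)=\Delta_\sK^{-is/2\pi}$ commutes with $\Delta_{\sK_0}^{-it/2\pi}$.
\end{proof}

\begin{cor}\label{cor:hsm}
Let $\sK\subseteq\sV$ have a modular generator $k\in\g$. Assume {\rm(B)} or \eqref{eq:DG}. Then there is a standard subspace $\sL$ with $\sK\subseteq\sL\subseteq\sV$ and
\[ \Delta_\sV^{-it}\sL\subseteq\sL,\qquad\Delta_\sL^{it}\sK\subseteq\sK\quad\text{for}\quad t\ge0 . \]
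\end{cor}

\begin{proof}
By Theorem~\ref{thm:degree}, Theorem~\ref{thm:fact} applies in both cases. Take $\sL=e^{iP_+}\sV$. Then $\Delta_\sV^{-it/2\pi}\sL=e^{ie^tP_+}\sV$ and $\Delta_\sL^{it/2\pi}\sK=e^{iP_+}U(\exp(-e^tb))\sV$. For $\sigma\ge0$, both $e^{i\sigma P_+}$ and $U(\exp(-\sigma b))$ map $\sV$ into itself, and the assertion follows.
\end{proof}

\section{The semigroup $S_\sV$}\label{sec:5}

We now apply the preceding results to the subspaces $U(g)\sV$.

\subsection{The decomposition of $S_\sV$}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:easy}, every element of $\Sigma_+U(\exp C_-)\U(\cH)_\sV$ maps $\sV$ into itself. Conversely, let $g\in S_\sV$. Then $\sK=U(g)\sV$ has the modular generator $k=\Ad(g)h$. Under (B), the relations \eqref{eq:DG} follow from Theorem~\ref{thm:degree}. Under (E), they follow from $(\ad h)^3=\ad h$ and $(\ad k)^3=\ad k$. Now apply \eqref{eq:comp} and Theorem~\ref{thm:fact}.
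\end{proof}

We put $\Gamma=\exp(C_+)G_\sV\exp(C_-)$, and use the notation of Section~\ref{sec:4} for $\sK=U(g)\sV$.

\begin{lem}\label{lem:y}
Assume {\rm(B)} or {\rm(E)}, and let $g\in S_\sV$. If there is a $y\in\g$ with $\la\xi,P(y)\xi\ra=\int(1+\lambda)^{-1}d\mu_\xi$ for all $\xi\in\cH^\infty$, then $g\in\Gamma$.
\end{lem}

\begin{proof}
By \eqref{eq:Pmu}, the operator $P_+$ extends the essentially selfadjoint operator $P(y)$. So $U(\exp\sigma y)=e^{i\sigma P_+}$. The commutation relations of $U(\exp\sigma y_n)$ with $J_\sV$ and $\Delta_\sV^{it}$ pass to the limit, and hence $y\in C_+$. Therefore $g=\exp(y)\exp(-b)g_0$ with $g_0\in G_\sV$. Since $G_\sV$ preserves $C_-$, we get $g\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:easy} we have $\Gamma\subseteq S_\sV$. Let $g\in S_\sV$.

(i) For $s\ge0$, Lemma~\ref{lem:meas}(i) gives $0\le a(s)\le a$. So $y=\int_0^\infty e^{-s}a(s)\,ds$ exists in $\g$, and Lemma~\ref{lem:y} applies.

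(ii) Let $\fa$ be the closure of $\{a_f:f\in\R[\lambda]\}$, and let $T=-\frac12\ad m|_\fa$. Then $a_f=f(T)a$. The moments of $\mu_\xi$ are $O(\|T\|^j)$, so $\mu_\xi$ is supported in $[0,\|T\|]$. If $g$ is close to $e$, then $m=(1-(\ad h)^2)(h-\Ad(g)h)$ is small, and $\|T\|<1$. In this case Lemma~\ref{lem:y} applies to $y=\sum_j(-T)^ja$. This proves the local assertion.

If $\Gamma=S_\sV$, then $\Gamma$ is a semigroup. Assume conversely that $\Gamma$ is a semigroup.

{\bf Claim 1:} Any two elements $v,v'\in C\cap\g^1(h)$ commute.

As $\ad h$ is bounded, $\g^j(h)=\{0\}$ for large $|j|$. So $e^{t\ad(v+v')}v$ is a polynomial in $t$. It stays between $0$ and $v+v'$, so its diagonal matrix coefficients on $\cH^\infty$ are bounded polynomials. It is therefore constant, and $[v',v]=0$.

{\bf Claim 2:} $\Spec(T)\subseteq[0,\infty)\cup\{-1\}$.

Let $f\in\R[\lambda]$ be non-negative on $[0,\infty)$. Then $s=\exp(-b)\exp(a_f)$ lies in $\Gamma$. Write $s=\exp(y_+)g_0\exp(y_-)$ with $y_\pm\in C_\pm$ and $g_0\in G_\sV$. By Claim~1, $y_+$ commutes with each $a_{\lambda^j}$, hence with $\fa$. So the component of $\Ad(s)^{-1}a_p$ in $\g^1(h)$ is $\Ad(g_0)^{-1}a_p$. In the matrix model, this component is $a_{(1+\lambda(1+\lambda)f)^2p}$. Therefore
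\[ \big(1+T(1+T)f(T)\big)^2=\Ad(g_0)^{-1}|_\fa, \]
and this operator is bounded below. Every boundary point $\lambda_0$ of $\Spec(T)$ is an approximate eigenvalue. It must thus satisfy $1+\lambda_0(1+\lambda_0)f(\lambda_0)\ne0$ for all such $f$.

If $\lambda_0\notin[0,\infty)\cup\{-1\}$, we can violate this condition. For non-real $\lambda_0$, take for $f$ the square of a suitable real affine function. For real $\lambda_0$, take a suitable positive multiple of $1$ or of $\lambda$. So the boundary of $\Spec(T)$ lies in $[0,\infty)\cup\{-1\}$. A compact subset of $\C$ with real boundary equals its boundary, and Claim~2 follows.

By Runge's theorem there are real polynomials $p_n$ that converge uniformly to $(1+\lambda)^{-1}$ on a complex neighborhood of $[0,\|T\|]$, and to $0$ on a neighborhood of $-1$. By Claim~2 and the holomorphic functional calculus, $a_{p_n}=p_n(T)a$ converges in $\g$. Its limit satisfies the hypothesis of Lemma~\ref{lem:y}, so $g\in\Gamma$.
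\end{proof}

\subsection{Examples}

\begin{ex}[The closure in Theorem~\ref{thm:A} is necessary]\label{ex:disc}
Let $A$ be the real Banach algebra of continuous functions on the closed unit disc that are holomorphic inside and real on $[-1,1]$. Put $G=\SL_2(A)$ and $h=\frac12\diag(1,-1)$. Let $\pi$ be a non-trivial irreducible unitary representation of $\mathrm{PSL}_2(\R)$ whose positive cone contains $E_{12}$ and $-E_{21}$. It extends to $\mathrm{PGL}_2(\R)$, with $\diag(1,-1)$ acting by a conjugation $J$ (\cite{Lo08}). Define
\[ U(g)=\bigoplus_{r\in\mathbb Q\cap[-1,1]}\pi(g(r)),\qquad J_\sV=\bigoplus_rJ,\qquad\Delta_\sV^{-it/2\pi}=U(\exp th). \]
Then $U$ is smooth with kernel $\{\pm1\}$, both (B) and (E) hold, and $J_\sV$ implements $e^{\pi i\ad h}$. With $\zeta$ the coordinate on the disc, we have $\zeta^2E_{12}\in C_+$ and $E_{21}\in C_-$. Hence
\[ g=\exp(E_{21})\exp(\zeta^2E_{12})=\pmat{1&\zeta^2\\1&1+\zeta^2}\in S_\sV . \]
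The group $G_\sV$ consists of diagonal matrices. So every element of $\exp(C_+)G_\sV\exp(C_-)$ has a lower right entry that is invertible in $A$. But $1+\zeta^2$ vanishes at $\pm i$, and \eqref{eq:dec} fails.

If we replace $A$ by $C([-1,1],\R)$, the order intervals become bounded, and \eqref{eq:dec} holds by Theorem~\ref{thm:B}(i). In both cases $h$ and $\Ad(g)h$ generate an infinite dimensional Lie algebra.
\end{ex}

\begin{ex}[Some hypothesis like (B) or (E) is necessary]\label{ex:lw}
This example uses the endomorphisms found by Longo and Witten \cite{LW11}. The Fr\'echet--Lie group $G=C^\infty(\R,\R)\rtimes\R$ has a smooth representation on $L^2(\R)$, given by
\[ (U(f,t)\xi)(s)=e^{if(s)}\xi(s+t). \]
Take $h=(0,1)$, and let $J_\sV$ be complex conjugation. Then $C_\pm=\pm[0,\infty)e^{\pm s}$, and $\Sigma_+=U(\exp C_+)$. Choose $f$ with
\[ e^{if(s)}=\frac{e^s-i}{e^s+i}. \]
Theorem~\ref{thm:AZ} shows that $(f,0)\in S_\sV$. A multiplication operator in $\U(\cH)_\sV$ commutes with translations and is thus constant. So the conclusion of Theorem~\ref{thm:A} would make $e^{if}$ a constant multiple of $\exp(i\alpha e^s-i\beta e^{-s})$ for some $\alpha,\beta\ge0$. This is impossible, because $e^{if}$ is non-constant and has limits at $\pm\infty$.
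\end{ex}

\section{Perspectives}\label{sec:6}

Two natural extensions of Theorem~\ref{thm:A} remain open. Continuous representations of Banach--Lie groups need not have smooth vectors, whereas our argument starts from the differential equation \eqref{eq:ode}.

\begin{prob}
Does Theorem~\ref{thm:A} have a version for all continuous unitary representations of Banach--Lie groups?
\end{prob}

Next, suppose that $G$ is locally convex and that $\ad h$ is diagonalizable with finitely many eigenvalues. Then Proposition~\ref{prop:laurent} applies to $U(g)\sV$ for every $g\in S_\sV$, and Section~\ref{sec:4} needs no norm. What is missing is the Degree Theorem, whose proof uses the boundedness of $\ad c$.

\begin{prob}
Do $h$ and $\Ad(g)h$ satisfy \eqref{eq:DG} for every $g\in S_\sV$ in this situation?
\end{prob}

\end{document}
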